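\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ab}{\bar\alpha}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ck}{C_{\rm kin}}
\newcommand{\Cc}{C_{\rm can}}
\newcommand{\Cp}{C_{\rm pot}}

\begin{document}
\title{Spin--Orbit Correlations in the Pion and Their Asymptotic Equality in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the difference between the canonical and kinetic quark
spin--orbit correlations (SOCs) of the pion depends on the renormalization
scale, without a wave-function model or a Fock-space truncation. The
difference is the value at one point of a function of one variable, which
obeys a closed evolution equation. For massless quarks and one-loop
evolution, and under a convergence condition on the quark--gluon correlator,
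we prove that it vanishes as a power of $\alpha_s(\mu)$ for three colors.
The canonical SOC therefore tends to $-1/2$. At large $N_c$ we obtain the
exact leading term, with power $6/11$ and an explicit amplitude, and we
calculate the $1/N_c^2$ correction to the power in closed form. The results
hold at every momentum transfer. They also establish the asymptotic equality
of the nonsinglet Ji and Jaffe--Manohar orbital angular momenta of the
nucleon, for which there was numerical evidence.
\end{abstract}
\maketitle

\section{Introduction}

How the spin of a quark is tied to its orbital motion is a basic question
of hadron structure. The pion isolates this question. The average quark
helicity and orbital angular momentum (OAM) vanish in a spinless hadron, but
their product, the spin--orbit correlation (SOC), does
not~\cite{LP,Lorce,LS}. Like the OAM, the SOC has a kinetic version built
from the covariant derivative~\cite{Ji} and a canonical version built from
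the ordinary derivative in light-cone gauge~\cite{JM,Hatta}. Their
difference, the potential SOC, measures the color torque on a polarized
quark as it leaves the hadron~\cite{Burkardt,HS}.

The kinetic SOC of the pion is known. Lorc\'e and Song showed that for
massless quarks it is minus one half of the valence quark number~\cite{LS}.
The canonical SOC of mesons has been calculated in light-front
models~\cite{TL,APD}; see Ref.~\cite{Hu} for related work on quarkonium.
Choudhary, Mukherjee and Singh added a perturbative gluon to the pion state.
With parameters fitted at 1~GeV they found $-0.48$ for the kinetic and
$-0.68$ for the canonical SOC~\cite{CMS}. A similar one-gluon state has
since been used for other pion distributions~\cite{PSK}. Such calculations
refer to one wave function and one scale. They leave open what becomes of
the difference when any number of gluons is resolved.

On the operator side, Hatta and Schoenleber expressed the potential SOC
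through a twist-three quark--gluon correlator~\cite{HS} (see also
Ref.~\cite{REL}), whose one-loop evolution is known~\cite{BFLK,BMP}. The
work closest to ours is that of Hatta and Yao on the potential OAM of the
nucleon~\cite{HY}. They evolved model correlators numerically and found an
effective exponent that depends on both the scale and the input. They
inferred that the potential OAM tends to zero, and noted that this needed a
more careful check. The positive anomalous dimensions of local twist-three
operators do not settle the matter, because the potential term carries an
inverse power of the gluon momentum and is not a local operator.

In this work we treat the problem analytically. We prove that the potential
SOC decays for $N_c=3$, find its leading term at large $N_c$, and calculate
the first correction to the exponent. The large-$N_c$ analysis builds on the
solution of Ali, Braun and Hiller (ABH) for $g_2$~\cite{ABH,DKM}. That
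solution concerns a gluon lying between the two quark fields. In the
potential SOC the gluon lies outside them, and we need a second mode that is
supported there.

\section{Kinetic, Canonical and Potential Spin--Orbit Correlations}

We use massless quarks and the conventions of Ref.~\cite{HS}, with
$P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$, $\Delta^+=0$, $P_\perp=0$, and a
light-like vector $n$ with $n\cdot P=1$. The target is a $\pi^+$, for which
$C^u=-C^d$ by $G$ parity. The $u$-quark SOC is therefore given by the
nonsinglet combination $(\bar uu-\bar dd)/2$. This flavor structure and the
Wilson lines are understood below.

\subsection{Kinetic SOC}

The kinetic SOC and its value~\cite{LS} are
\begin{equation}
\langle p'|\bar q\,\slashed n\gamma_5\overleftrightarrow{D}^i q|p\rangle
=\epsilon^{ij}\Delta_j\,\Ck(t),\qquad \Ck(t)=-\tfrac12F_\pi(t),
\label{kin}
\end{equation}
where $F_\pi$ is the electromagnetic form factor and $F_\pi(0)=1$. In
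particular, $\Ck$ does not depend on the scale $\mu$.

\subsection{Canonical and potential SOC}

The canonical SOC $\Cc$ is defined in the same way, with $D^i$ replaced by
the gauge-invariant extension of the light-cone-gauge derivative
$\partial^i$. At $t=0$ it is the $k_\perp^2$ moment of the generalized
transverse-momentum distribution $G_{1,1}$. Introduce the correlators
\begin{align}
\langle p'|\bar q(z_1n)\,\slashed n\gamma_5\,gF^{ni}(z_2n)\,q(z_3n)|p\rangle
&=-\epsilon^{ij}\Delta_j\,\tilde\Psi(a,c),\nonumber\\
\langle p'|\bar q(z_1n)\,\slashed n\,gF^{ni}(z_2n)\,q(z_3n)|p\rangle
&=i\Delta^i\,\Psi(a,c),
\label{corr}
\end{align}
where $a=z_1-z_2$ and $c=z_3-z_2$. For a spinless target these are the only
structures allowed at any $t$, and we suppress the argument $t$. Equation
(4.22) of Ref.~\cite{HS}, which follows from an operator identity, gives
\begin{equation}
\Cp\equiv\Cc-\Ck=\frac i2\int_{-\infty}^\infty d\lambda\,
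{\rm sgn}(\lambda)\,\tilde\Psi(\lambda,\lambda).
\label{pot}
\end{equation}
By $PT$ symmetry $\Psi(\lambda,\lambda)$ is even in $\lambda$ [Eq.~(4.17)
there]. Hence $\tilde\Psi$ in Eq.~\eqref{pot} may be replaced by either of
$\tilde\Psi\pm\Psi$.

\section{Evolution equation for the potential SOC}

\subsection{One-loop kernel}

The combinations $\tilde\Psi\pm\Psi$ evolve separately, with kernels related
by $z_1\leftrightarrow z_3$. Let $S$ be the one that evolves with the kernel
in Eqs.~(35)--(38) of Ref.~\cite{BMP}. Define
\begin{equation}
L=\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}=e^{-b_0s},\qquad
b_0=\frac{11N_c-2n_f}{3}.
\end{equation}
Then $\partial_sS=-\HH S$, where
\begin{gather}
\HH=N_c\HH_0-\frac1{N_c}\HH_1-3C_F,\label{H}\\
\HH_0=Q_1+G_1+Q_3+G_3-2\cH^+_{12},\qquad
\HH_1=\widehat\cH_{13}-\cH^+_{13}-\cH^e+2\cH^-_{12}.\nonumber
\end{gather}
Here $Q_1+G_1$, $Q_3+G_3$ and $\cH^e$ stand for $\widehat\cH_{12}$,
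$\widehat\cH_{23}$ and $P_{23}\cH^{e,(1)}_{23}$ of Ref.~\cite{BMP}. With
$\ab=1-\alpha$ and $\alpha,\beta\in[0,1]$,
\begin{align}
Q_1S&=\int\frac{d\alpha}{\alpha}\big[S(a,c)-\ab\,S(\ab a,c)\big],\nonumber\\
G_1S&=\int\frac{d\alpha}{\alpha}\big[S(a,c)-\ab^2S(\ab a,c-\alpha a)\big],
\nonumber\\
\widehat\cH_{13}S&=\int\frac{d\alpha}{\alpha}\big[2S(a,c)
-\ab\,S(\ab a+\alpha c,c)-\ab\,S(a,\ab c+\alpha a)\big],\nonumber\\
\cH^\pm_{12}S&=\int_{\pm(1-\alpha-\beta)>0}d\alpha\,d\beta\;\bar\beta\,
S\big((1-\alpha-\beta)a,\,c-\beta a\big),\nonumber\\
\cH^+_{13}S&=\int_{\alpha+\beta<1}d\alpha\,d\beta\;
S(\ab a+\alpha c,\,\bar\beta c+\beta a),\nonumber\\
\cH^eS&=\int d\alpha\;\ab\,S(a-\ab c,\,-\ab c).
\label{kernels}
\end{align}
The operators $Q_3$ and $G_3$ follow from $Q_1$ and $G_1$ by exchanging the
roles of $a$ and $c$. As a check, $\HH$ acts on a constant as
$17N_c/6+1/(6N_c)$. For $N_c=3$ this is $77/9$, the known anomalous
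dimension of $d_2$.

\subsection{Reduction to one variable}

The canonical SOC exists only if the integral in Eq.~\eqref{pot} converges.
We assume a stronger form of this condition: for some $\varepsilon>0$,
\begin{equation}
|S|+|\nabla S|\le{\rm const}\times(1+|a|+|c|)^{-1-\varepsilon}
\label{assume}
\end{equation}
on each finite range of $\mu$. The constant may grow arbitrarily with the
range. This is our only assumption on the form of the correlator.

We now apply the integral in Eq.~\eqref{pot} along every direction:
\begin{equation}
\Phi(a,c)=\frac i2\int d\lambda\,{\rm sgn}(\lambda)\,S(\lambda a,\lambda c)
=\frac1a\,\phi(\tau),\qquad \tau=\frac ca .
\label{ray}
\end{equation}
The second form holds because $\Phi(\lambda a,\lambda c)=\Phi(a,c)/\lambda$
for all real $\lambda\ne0$. By Eq.~\eqref{assume}, $\Phi$ is H\"older
continuous on the unit circle. Each kernel in Eq.~\eqref{kernels} is a
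superposition of linear maps of $(a,c)$, so it commutes with the $\lambda$
integral. Therefore
\begin{equation}
\partial_s\phi=-\HH\phi,\qquad \Cp=\phi(1).
\label{closed}
\end{equation}
The potential SOC alone has no closed evolution equation, but $\phi$ does.
If $S(a,c)=\int dx_1dx_2\,e^{i(x_2a-x_1c)}\hat S(x_1,x_2)$, then
\begin{equation}
\phi(\tau)={\rm P}\!\int dx_1dx_2\,\frac{\hat S(x_1,x_2)}{\tau x_1-x_2}.
\label{mom}
\end{equation}

\subsection{Unitary form of the kernel}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(\mathbb R,d\tau)$. For a real invertible $2\times2$ matrix $M$, put
\begin{equation}
(U_M\Phi)(a,c)=|\det M|^{1/2}\,\Phi\big(M(a,c)\big).
\end{equation}
A M\"obius change of $\tau$ shows that $U_M$ is unitary. This is a standard
representation of $GL(2,\mathbb R)$. The norm of each nonsingular kernel is
thus at most the integral of its weight times $|\det M|^{-1/2}$. The
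determinant is $-\ab$ for $\cH^e$ and $1-\alpha-\beta$ for the other three,
so
\begin{equation}
\|\cH^+_{12}\|\le\tfrac45,\qquad\|\cH^-_{12}\|\le\tfrac8{15},\qquad
\|\cH^+_{13}\|\le\tfrac43,\qquad\|\cH^e\|\le\tfrac23 .
\label{norms}
\end{equation}

The matrices in $G_1$, $Q_1$ and $G_3$ belong to three one-parameter groups.
We write their unitaries as $\ab^{\,i\nu_1}$, $\ab^{\,i\nu_2}$ and
$\ab^{\,i\nu_3}$, with $\nu_k$ self-adjoint. The matrix in $Q_3$ is $\ab$
times the inverse of the one in $Q_1$. The two matrices in
$\widehat\cH_{13}$ are related in the same way to those in $G_3$ and $G_1$.
In terms of $h(x)=\int_0^1d\alpha\,(1-\ab^{\,x})/\alpha$ we obtain
\begin{equation}
Q_{1,3}=h(\tfrac12\pm i\nu_2),\qquad
G_{1,3}=h(\tfrac32+i\nu_{1,3}),\qquad
\widehat\cH_{13}=h(\tfrac12-i\nu_1)+h(\tfrac12-i\nu_3).
\label{spectral}
\end{equation}
The unbounded term $\widehat\cH_{13}$ enters $\HH$ with a negative sign and
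could cause growth. Equation~\eqref{spectral} allows us to compare it
directly with $G_1+G_3$.

\section{Results and analysis}

\subsection{Asymptotic equality for three colors}
\label{three}

For every $N_c\ge3$, every $t\le0$ and all $\mu\ge\mu_0$, we show that
\begin{equation}
\boxed{\;\Big|\Cc(t,\mu)+\tfrac12F_\pi(t)\Big|\le
K\Big(\|\phi_0\|+\sup_\tau|\tau|^{1/2}|\phi_0(\tau)|\Big)\,
L^{\gamma_*/b_0}\;}
\label{bound}
\end{equation}
where $\phi_0$ is $\phi$ at $\mu_0$, the constant $K$ depends only on $N_c$,
and
\begin{equation}
\gamma_*=N_c\Big(\frac{187}{30}-8\ln2\Big)
-\frac1{N_c}\Big(\frac{167}{30}-4\ln2\Big).
\label{gstar}
\end{equation}
For $N_c=3$, $\gamma_*=\frac{758}{45}-\frac{68}{3}\ln2\simeq1.13$. Since
this is positive, $\Cc(0,\mu)\to-1/2$ as $\mu\to\infty$.

We first bound the norm of $\phi$. The series for $h$ gives
\begin{equation}
{\rm Re}\,h(x+i\nu)-h(x)=\sum_{j\ge1}
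\frac{\nu^2}{(j+x)\,[(j+x)^2+\nu^2]}\ge0 .
\label{series}
\end{equation}
Each term at $x=1/2$ is at most $(5/3)^3$ times the same term at $x=3/2$.
Since $(5/3)^3<N_c^2$,
\begin{equation}
{\rm Re}\Big[N_c\,h(\tfrac32+i\nu)-\frac1{N_c}h(\tfrac12-i\nu)\Big]
\ge N_c\,h(\tfrac32)-\frac1{N_c}h(\tfrac12).
\label{dominate}
\end{equation}
We apply this to $\nu_1$ and $\nu_3$, apply Eq.~\eqref{series} to $\nu_2$,
and use Eq.~\eqref{norms} for the remaining terms. The result is
\begin{equation}
\frac{{\rm Re}\langle\phi,\HH\phi\rangle}{\|\phi\|^2}\ge
N_c\Big[2h(\tfrac12)+2h(\tfrac32)-\frac85\Big]
-\frac1{N_c}\Big[2h(\tfrac12)+\frac{46}{15}\Big]-3C_F=\gamma_*,
\end{equation}
where $h(\frac12)=2-2\ln2$ and $h(\frac32)=\frac83-2\ln2$. Hence
$\|\phi\|\le e^{-\gamma_*s}\|\phi_0\|$.

A small norm does not by itself make $\phi(1)$ small. Put
$m(s)=\sup_\tau|\tau|^{1/2}|\phi(\tau)|$, so that $|\Cp|\le m$. In
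Appendix~\ref{point} we prove that for each $\Gamma>0$ there is a constant
$K_\Gamma$ such that
\begin{equation}
\frac{dm}{ds}\le-\Gamma m+K_\Gamma\|\phi\|.
\label{LY}
\end{equation}
Taking $\Gamma=\gamma_*+1$ and integrating gives
$m(s)\le[m(0)+K_\Gamma\|\phi_0\|]\,e^{-\gamma_*s}$. This proves
Eq.~\eqref{bound}.

\subsection{Exact leading term at large $N_c$}
\label{large}

At large $N_c$ the kernel is $N_c(\HH_0-\frac32)$. Define
\begin{equation}
w_1(\tau)=\frac{-\tau\,\theta(-\tau)}{(1-\tau)^2},\qquad
w_2(\tau)=\frac{\tau\ln|\tau|+1-\tau}{(1-\tau)^2},\qquad
I_k=\langle w_k,\phi_0\rangle .
\end{equation}
We show that, for some $\delta>0$ independent of the input,
\begin{equation}
\boxed{\;\Cc(t,\mu)=-\frac12F_\pi(t)
+\frac{12I_2-18I_1}{51-4\pi^2}\,L^{2N_c/b_0}
+O\big(L^{(2+\delta)N_c/b_0}\big)\;}
\label{exact}
\end{equation}
At fixed $n_f$ the exponent is $2N_c/b_0\to6/11$. The proof consists of
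constructing two modes and showing that all others decay faster.

The first mode is
\begin{equation}
r(\tau)=\begin{cases}0,&\tau<0,\\ 4\tau-3\tau^2,&0<\tau<1,\\
\tau^{-2},&\tau>1.\end{cases}
\end{equation}
Direct integration in Appendix~\ref{eigen} gives
\begin{equation}
\HH_0\,r=\tfrac72\,r,\qquad \HH_0^{T}w_1=\tfrac72\,w_1 .
\label{eig}
\end{equation}
The second identity is the ABH solution~\cite{ABH}, continued from
polynomials to functions of degree $-1$.

Now let $\cK f(\tau)={\rm P}\!\int d\tau'f(\tau')/(\tau'-\tau)$, so that
$\cK^T=-\cK$ and $\cK^2=-\pi^2$. For $\det M>0$ the operator $U_M$ preserves
analyticity in each half-plane, and for $\det M<0$ it exchanges the two
half-planes. Thus
\begin{equation}
\cK\,U_M={\rm sgn}(\det M)\,U_M\,\cK .
\label{hilbert}
\end{equation}
All determinants in $\HH_0$ are positive. It follows that $w_2=\cK^Tw_1$ and
\begin{equation}
\rho=\cK r=(4\tau-3\tau^2)\ln\Big|\frac{1-\tau}{\tau}\Big|
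-\frac{\ln|1-\tau|}{\tau^2}-\frac1\tau+\frac52-3\tau
\end{equation}
are a second pair of left and right eigenfunctions with eigenvalue $7/2$.
The supports of $w_1$ and $r$ are disjoint, so $\langle w_1,r\rangle=0$ and
$\langle w_2,\rho\rangle=-\pi^2\langle w_1,r\rangle=0$. Mapping $\tau>1$ to
the unit interval by $\tau=1/x$, we also find
\begin{equation}
\cN\equiv\langle w_1,\rho\rangle=\langle w_2,r\rangle
=\int_0^1dx\Big[3x+\frac{x(3x-1)\ln x}{1-x}\Big]
=\frac{17}4-\frac{\pi^2}3 .
\end{equation}

Next we show that the spectrum is discrete. We have
$|{\rm Im}\,h(x+i\nu)|\le\pi/2$, while ${\rm Re}\,h$ grows as $\ln|\nu|$.
Hence $\HH_0$ is a bounded perturbation of a self-adjoint operator whose
quadratic form controls $\sum_k\ln(2+|\nu_k|)$. The three flows have no
common fixed point on the projective $\tau$ line. Near each point, one of
them is therefore a translation in a suitable coordinate. By the
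Kolmogorov--Riesz criterion, a set that is bounded in the form norm is
precompact in $L^2$. So $\HH_0$ has compact resolvent, and $e^{-s\HH_0}$ is
compact for $s>0$.

The maps in $\HH_0$ preserve the region $ac<0$, where the gluon lies between
the quarks. Therefore $\HH_0$ is block triangular with respect to $\tau<0$
and $\tau>0$. In each diagonal block the off-diagonal integral kernel of
$-\HH_0$ is nonnegative, and $Q_1+Q_3$ connects any two points. Each block
thus generates a positive, irreducible, compact semigroup.

The Perron--Frobenius theorem for such semigroups~\cite{Arendt} states that
the slowest eigenvalue is algebraically simple and is separated in real part
from the rest of the spectrum. It is also the only eigenvalue with a
positive left or right eigenfunction. Since $w_1>0$ for $\tau<0$ and $r>0$
for $\tau>0$, it equals $7/2$ in both blocks. Its total algebraic
multiplicity is two, and $r$ and $\rho$ exhaust it. In particular, there is
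no Jordan block and no factor of $\ln L$. Consequently
\begin{equation}
\phi=e^{-2N_cs}\,\frac{I_1\rho+I_2\,r}{\cN}+O\big(e^{-(2+\delta)N_cs}\big)
\end{equation}
in norm. The remainder solves the same evolution equation, so
Eq.~\eqref{LY} extends the estimate to $\tau=1$. Inserting $r(1)=1$ and
$\rho(1)=-3/2$ gives Eq.~\eqref{exact}.

\subsection{First correction in $1/N_c^2$}

By Eqs.~\eqref{norms}, \eqref{spectral} and \eqref{series}, $\HH_1$ is
bounded relative to $\HH_0$ as a quadratic form. Analytic perturbation
theory in $1/N_c^2$ therefore applies~\cite{Kato}. For local operators the
expansion about the ABH level was developed in Ref.~\cite{BKM}. Here the
level is doubly degenerate. In Appendix~\ref{matrix} we find that the
projection of $\HH_1$ on the basis $(\rho,r)$ is
\begin{equation}
\frac1\cN\begin{pmatrix}A+A'&B\\ \pi^2B&A-A'\end{pmatrix},\qquad
\begin{aligned}
A&=\tfrac{25}8-\tfrac{7\pi^2}6+6\zeta_3,\\
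A'&=\tfrac{87}4-18\zeta_3,\qquad B=\tfrac{2\pi^2}3-7 .
\end{aligned}
\label{Mmatrix}
\end{equation}
Using $3C_F=\frac32N_c-\frac3{2N_c}$, the anomalous dimension $2N_c$ splits
into
\begin{equation}
\gamma_\mp=2N_c+\frac1{N_c}\bigg[\frac32
-\frac{A\pm\sqrt{A'^2+\pi^2B^2}}{\cN}\bigg]+O(N_c^{-3}).
\label{split}
\end{equation}
Numerically, $\gamma_-\simeq2N_c+1.346/N_c$ and
$\gamma_+\simeq2N_c+4.106/N_c$. For sufficiently large $N_c$ these are the
two slowest modes.

At $N_c=3$ the truncated series gives $\gamma_-\simeq6.45$ and
$\gamma_+\simeq7.37$. The correction to the smaller one is about $7\%$. For
$n_f=4$ the corresponding powers of $\alpha_s$ are $0.77$ and $0.88$, compared
with $0.43$ for the valence momentum fraction. These values suggest that the
bound $\gamma_*\simeq1.13$ is far from sharp. Only the bound, however, is
proved at $N_c=3$.

\subsection{Comparison with light-front models and with the nucleon}

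Equation~\eqref{mom} expresses the two amplitudes through the momentum-space
correlator at $\mu_0$:
\begin{align}
I_1&=-\int dx_1dx_2\,\hat S\;\frac{x_2\ln|x_2/x_1|+x_1-x_2}{(x_1-x_2)^2},
\nonumber\\
I_2&=-\pi^2\int_{x_1x_2<0}dx_1dx_2\,\hat S\;\frac{x_2}{(x_1-x_2)^2}.
\end{align}
The operators in Eq.~\eqref{corr} change the number of gluons by one. For a
state truncated at $|q\bar qg\rangle$, $I_1$ is an interference between the
two- and three-particle wave functions. In that case $I_2=0$, because it
requires a sea pair. Both moments differ from $\Cp(\mu_0)$, so the potential
SOC at one scale does not determine its value at another.

It is useful to compare this with the difference $\Cc-\Ck=-0.20$ of
Ref.~\cite{CMS}. The three-particle sector supplies $-0.04$ of it. The other
$-0.16$ comes from the valence sector, and the authors attribute it to their
choice of wave function. The relevant feature of that choice can be
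identified. In a two-body state with $J_z=0$ the quark carries the OAM
$(1-x)l_z$, with $l_z=-(\sigma_1+\sigma_2)$. Let $f_\parallel(x)$ be the
density for parallel helicities, the only ones present in that model for
massless quarks. Then
\begin{equation}
\Cc^{q\bar q}=-\int_0^1dx\,(1-x)f_\parallel,\qquad
\Cc^{q\bar q}-\Ck^{q\bar q}=-\frac12\int_0^1dx\,(1-2x)f_\parallel ,
\end{equation}
in agreement with Appendix B of Ref.~\cite{CMS}. $G$ parity requires
$f_\parallel(x)=f_\parallel(1-x)$ and makes the last integral vanish. The
fitted profile does not have this symmetry, which accounts for the valence
part of the difference.

Finally, the derivations of Eqs.~\eqref{bound}, \eqref{exact} and
\eqref{split} use the pion only to fix $\Ck$. The potential OAM of the
nucleon is the same ray integral of the operator without $\gamma_5$, and its
nonsinglet part evolves with the same kernel~\cite{HY}. Under
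Eq.~\eqref{assume}, our results for $\Cp$ therefore hold for
$L_{\rm Ji}^{u-d}-L_{\rm JM}^{u-d}$ as well. This proves the nonsinglet part
of the limit inferred in Ref.~\cite{HY}. A sum of modes with input-dependent
amplitudes also accounts for an effective exponent that varies with the
scale and the input, as observed there.

\section{Summary and Conclusion}

We have reduced the one-loop evolution of the potential SOC to a closed
equation in one variable. For massless quarks and under
Eq.~\eqref{assume}, the canonical SOC of the pion approaches the kinetic
value $-F_\pi(t)/2$ for three colors, whatever the Fock content of the state.
Equation~\eqref{exact} gives the exact leading behavior at large $N_c$, and
Eq.~\eqref{split} gives the first correction to its exponent. A canonical
value such as $-0.68$ can thus hold only at a finite scale.

The size of the difference at a hadronic scale remains a nonperturbative
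input. For the large-$N_c$ asymptotics that input reduces to the two moments
$I_1$ and $I_2$, which are natural targets for light-front and lattice
calculations. We have not included quark masses, two-loop evolution, or the
mixing with three-gluon operators in the singlet channel.

\appendix

\section{Pointwise estimate}
\label{point}

Here we prove Eq.~\eqref{LY}, an inequality of Lasota--Yorke type, by a
maximum principle. The kernel is real, so we may treat the real and imaginary
parts separately and take $\Phi$ real. The function $\chi=|ac|^{1/2}\Phi$
depends only on the direction of $(a,c)$. It is continuous and odd, and it
vanishes on the axes. Choose any direction where $\chi=m$. Put
\begin{equation}
\chi_y=\chi(a,e^yc),\qquad k(y)=\frac1{2\sinh(|y|/2)},\qquad
J_p(\eta)=\int_0^1\frac{d\alpha}\alpha
\Big[1-\frac{\ab^{\,p}}{|1-\eta\alpha|^{1/2}}\Big].
\end{equation}
Splitting the last integral at $\alpha=1/(2+2|\eta|)$ shows that
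$J_p(\eta)=\ln(1+|\eta|)+O(1)$, uniformly for real $\eta$. Below, $K$ denotes
constants that do not depend on $\Phi$ or on the direction.

At the chosen direction, the substitution $\ab=e^{-|y|}$ gives
\begin{equation}
|ac|^{1/2}(Q_1+Q_3)\Phi=2h(\tfrac12)\,m
+\int_{-\infty}^\infty dy\,k(y)\,e^{-|y|}\,(m-\chi_y).
\end{equation}
Since $\chi\le m$ everywhere,
\begin{equation}
|ac|^{1/2}(G_1+G_3)\Phi\ge m\,[J_{3/2}(1/\tau)+J_{3/2}(\tau)].
\end{equation}

Each half of $\widehat\cH_{13}$ multiplies one argument by $1-\eta\alpha$,
with $\eta=1-\tau$ or $\eta=1-1/\tau$. It contributes
\begin{equation}
m\,J_1(\eta)+\int_0^1\frac{d\alpha}\alpha\,
\frac{\ab\,(m-\chi')}{|1-\eta\alpha|^{1/2}},
\end{equation}
where $\chi'$ is the value at the displaced point. The range
$|\eta\alpha|>1/2$ gives at most
$2m\int_{|x|>1/2}dx\,|x|^{-1}|1-x|^{-1/2}=Km$. In the other range we set
$e^y=1-\eta\alpha$. Then $|y|\le\ln2$, and the measure is at most $k(y)\,dy$.
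Hence
\begin{equation}
|ac|^{1/2}\widehat\cH_{13}\Phi\le m\,[J_1(1-\tau)+J_1(1-1/\tau)+K]
+2\int_{|y|<\ln2}dy\,k(y)\,(m-\chi_y).
\end{equation}
The four nonsingular kernels contribute at most $Km$ in absolute value,
because $\int_0^1d\alpha\,|1-\eta\alpha|^{-1/2}$ and
$\int_0^1d\alpha\,|1-\alpha-\beta|^{-1/2}$ are bounded uniformly in $\eta$
and $\beta$.

We now add the terms with their color factors. The $J$ terms are bounded
below by $-Km$, since $1+|1-\tau^{\pm1}|\le2(1+|\tau^{\pm1}|)$. For
$|y|<\ln2$ we have $N_ce^{-|y|}-2/N_c\ge5/6$. As $m-\chi_y\ge0$, it follows
for any $0<y_0<\ln2$ that
\begin{equation}
\partial_s\chi\le Km-\frac56\int_{y_0<|y|<\ln2}dy\,k(y)\,(m-\chi_y).
\end{equation}
The integral of $k$ diverges as $y_0\to0$, so $y_0$ can be chosen to make the
total coefficient of $m$ less than $-\Gamma$. The remaining term is at most
$K_\Gamma\|\phi\|$, by the Cauchy--Schwarz inequality and
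$\int dy\,\chi_y^2\le\|\phi\|^2$. This holds at every maximizing direction,
which proves Eq.~\eqref{LY} for the upper right derivative of $m$. The same
proof applies when the $1/N_c$ terms are omitted.

\section{Large-$N_c$ eigenfunctions}
\label{eigen}

For positive arguments the function $r$ corresponds to $\Phi=a/c^2$ when
$a<c$, and to $\Phi=(4ac-3c^2)/a^3$ when $c<a$. All integrands in
Eq.~\eqref{kernels} are then piecewise rational. Write
$\kappa=3\tau^2-4\tau+\tau^{-2}$, with $\Lambda=\ln(1-\tau)$ for $\tau<1$ and
$\Lambda=\ln(1-1/\tau)$ for $\tau>1$. The integrals are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 &0<\tau<1&\tau>1\\ \hline
Q_1r& r\ln\tau+\kappa\Lambda+\frac1\tau+\frac12+3\tau-3\tau^2
&\frac3{2\tau^2}\\
G_1r&-r\ln\tau-3(1-\tau)^2\Lambda+\tau
&[\kappa-3(1-\tau)^2]\Lambda+2-\frac2\tau+\frac1{\tau^2}\\
Q_3r&6\tau-\frac{11}2\tau^2
&-\frac{\ln\tau}{\tau^2}-\kappa\Lambda+\frac52+\frac1\tau-3\tau\\
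G_3r&-\kappa\Lambda-\frac1\tau-\frac12+7\tau-\frac92\tau^2
&\frac{1+\ln\tau}{\tau^2}\\
-2\cH^+_{12}r&3(1-\tau)^2\Lambda-3\tau+\frac52\tau^2
&3(1-\tau)^2\Lambda-\frac92+3\tau+\frac1\tau
\end{array}
\]
The columns add up to $\frac72(4\tau-3\tau^2)$ and $\frac72\tau^{-2}$. For
$\tau<0$ every term vanishes. This proves the first identity in
Eq.~\eqref{eig}.

For the transposed action, place the fields at $(z_1,z_2,z_3)=(1,v,0)$. Put
$f(v)=\Phi(\bar v,-v)$ with $\bar v=1-v$, so that $\tau=-v/\bar v$ and
$\langle w_1,\phi\rangle=\int_0^1dv\,vf(v)$. For each kernel $X$ we take the
displaced value of $v$ as an integration variable and write
\begin{equation}
\langle w_1,X\phi\rangle=\int_{-\infty}^\infty dv\,W_X(v)f(v),\qquad
X^Tw_1=\frac{W_X}{1-\tau}.
\label{W}
\end{equation}
For the terms of $\HH_0$, $W_X$ is supported in $0<v<1$, where
\begin{gather}
W_{Q_1}=-\frac{1-v^2}{v}\ln\bar v-\bar v,\qquad
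W_{G_1}=v-v\ln v,\qquad W_{Q_3}=v+v\ln v,\nonumber\\
W_{G_3}=-v\ln\bar v,\qquad
W_{2\cH^+_{12}}=\int_0^1dy\,\frac{v^2y^2}{1-vy}
=-\frac{\ln\bar v}{v}-1-\frac v2 .
\end{gather}
The first four minus the last give $\frac72v$, which proves the second
identity.

\section{Matrix elements of the $1/N_c$ kernel}
\label{matrix}

For the terms of $\HH_1$ the weights defined in Eq.~\eqref{W} are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
X&v<0&0<v<1&v>1\\ \hline
\widehat\cH_{13}&v\ln\frac{-v}{\bar v}-1+\frac1{2\bar v}&3v-\frac12
&v\ln(1-\frac1v)+1+\frac1{2v}\\
\cH^+_{13}&\frac1{6\bar v}&\frac{1+v}6&\frac1{3v}\\
\cH^e&v\ln\frac{-v}{\bar v}-1+\frac1{\bar v}&0&0\\
2\cH^-_{12}&0&0&(2-3v)\ln(1-\frac1v)-3+\frac1{2v}
\end{array}
\]
Split $\HH_1=D+E$, with $D=\widehat\cH_{13}-\cH^+_{13}$ and
$E=2\cH^-_{12}-\cH^e$. In the variable $\tau$, the functions $w_D=D^Tw_1$ and
$w_E=E^Tw_1$ are
\[
\renewcommand{\arraystretch}{1.7}
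\begin{array}{c|c|c|c}
&\tau<0&0<\tau<1&\tau>1\\ \hline
w_D&\frac{17}6w_1-\frac2{3(1-\tau)}&\frac13-w_2&w_2-\frac1{6\tau}\\
w_E&0&w_2-1&-\frac{(\tau+2)\ln\tau+3(1-\tau)}{(1-\tau)^2}-\frac1{2\tau}
\end{array}
\]
With $\zeta_2=\pi^2/6$, the required integrals over $\tau$ are
\begin{align}
&\int_0^1r=1,&&\int_1^\infty\frac r\tau=\frac12,\nonumber\\
&\int_0^1w_2r=\frac94-\zeta_2,&&\int_1^\infty w_2r=2-\zeta_2,
&&\int_1^\infty w_Er=5\zeta_2-\frac{33}4,\nonumber\\
&\int_0^1\rho=\frac32,&&\int_1^\infty\frac\rho\tau=-\frac94,
&&\int_{-\infty}^0\frac\rho{1-\tau}=2\zeta_2-\frac54,\nonumber\\
&\int_0^1w_2\rho=\frac{19}4-3\zeta_3,
&&\int_1^\infty w_2\rho=3\zeta_3-\frac{47}8,
&&\int_1^\infty w_E\rho=\frac{37}2-15\zeta_3 .
\end{align}
The third line follows by inserting $\rho=\cK r$ and exchanging the
integrations. In the other lines, setting $\tau=1/x$ for $\tau>1$ leaves
standard integrals of $\ln x$ and $\ln(1-x)$ on the unit interval. Collecting
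terms,
\begin{equation}
\langle w_D,\rho\rangle=A,\qquad\langle w_D,r\rangle=0,\qquad
\langle w_E,\rho\rangle=A',\qquad\langle w_E,r\rangle=B .
\end{equation}
This gives the first row of Eq.~\eqref{Mmatrix}. By Eq.~\eqref{hilbert},
$\cK$ commutes with $D$ and anticommutes with $E$. Hence
\begin{align}
\langle w_2,\HH_1\rho\rangle&=-\pi^2\langle w_1,(D-E)r\rangle=\pi^2B,
\nonumber\\
\langle w_2,\HH_1r\rangle&=\langle w_1,(D-E)\rho\rangle=A-A',
\end{align}
which is the second row.

\begin{thebibliography}{99}
\bibitem{LP} C.~Lorc\'e and B.~Pasquini, Phys.\ Rev.\ D {\bf 84}, 014015 (2011).
\bibitem{Lorce} C.~Lorc\'e, Phys.\ Lett.\ B {\bf 735}, 344 (2014).
\bibitem{LS} C.~Lorc\'e and Q.-T.~Song, arXiv:2501.05092.
\bibitem{Ji} X.~Ji, Phys.\ Rev.\ Lett.\ {\bf 78}, 610 (1997).
\bibitem{JM} R.~L.~Jaffe and A.~Manohar, Nucl.\ Phys.\ B {\bf 337}, 509 (1990).
\bibitem{Hatta} Y.~Hatta, Phys.\ Lett.\ B {\bf 708}, 186 (2012).
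\bibitem{Burkardt} M.~Burkardt, Phys.\ Rev.\ D {\bf 88}, 014014 (2013).
\bibitem{HS} Y.~Hatta and J.~Schoenleber, JHEP {\bf 09}, 154 (2024),
arXiv:2404.18872.
\bibitem{TL} C.~Tan and Z.~Lu, Phys.\ Rev.\ D {\bf 105}, 034004 (2022).
\bibitem{APD} R.~Acharyya, S.~Puhan and H.~Dahiya, Phys.\ Rev.\ D {\bf 110},
034020 (2024).
\bibitem{Hu} T.~Hu, X.~Cao, S.~Xu, W.~Du, Q.-T.~Song and Y.~Li,
arXiv:2606.06263.
\bibitem{CMS} P.~Choudhary, A.~Mukherjee and R.~Singh, arXiv:2601.02223.
\bibitem{PSK} S.~Puhan, S.~Sharma and N.~Kumar, arXiv:2611.13805.
\bibitem{REL} A.~Rajan, M.~Engelhardt and S.~Liuti, Phys.\ Rev.\ D {\bf 98},
074022 (2018).
\bibitem{BFLK} A.~P.~Bukhvostov, G.~V.~Frolov, L.~N.~Lipatov and
E.~A.~Kuraev, Nucl.\ Phys.\ B {\bf 258}, 601 (1985).
\bibitem{BMP} V.~M.~Braun, A.~N.~Manashov and B.~Pirnay, Phys.\ Rev.\ D
{\bf 80}, 114002 (2009), arXiv:0909.3410.
\bibitem{HY} Y.~Hatta and X.~Yao, Phys.\ Lett.\ B {\bf 798}, 134941 (2019),
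arXiv:1906.07744.
\bibitem{ABH} A.~Ali, V.~M.~Braun and G.~Hiller, Phys.\ Lett.\ B {\bf 266},
117 (1991).
\bibitem{DKM} S.~E.~Derkachov, G.~P.~Korchemsky and A.~N.~Manashov,
Nucl.\ Phys.\ B {\bf 566}, 203 (2000), arXiv:hep-ph/9909539.
\bibitem{Arendt} W.~Arendt {\it et al.}, {\it One-parameter Semigroups of
Positive Operators}, Lecture Notes in Mathematics 1184 (Springer, 1986),
Chaps.\ C-III and C-IV.
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}
(Springer, 1966), Chap.\ VII.
\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and A.~N.~Manashov,
Phys.\ Lett.\ B {\bf 476}, 455 (2000), arXiv:hep-ph/0001130.
\end{thebibliography}
\end{document}
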